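# Twice the tail: optimal a priori error bounds for balanced truncation of bilinear systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker and Hartmann bounded the distance between two bilinear systems by the trace norm of the difference of their Hankel operators. For balanced truncation this quantity can exceed the sum $\tau_r$ of the discarded Hankel singular values by an arbitrarily large factor. We prove that standard ("type I") balanced truncation on any separable Hilbert space satisfies
$$\|y-y_r\|_{L^2}\le 2\tau_r\sqrt{e^{\|u\|_{L^2}^2}-1}$$
for every square-integrable input $u$, and that this is best possible for each individual $u$. We also bound the error by $\tau_r$ in $L^p$ for $2\le p\le\infty$, and in mixed Hardy norms. Finally, we remove the smallness assumption from Becker and Hartmann's output bound and lower its constant.

## 1. Setting and results

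### 1.1 Setting

Let $A$ generate a $C_0$-semigroup on a separable Hilbert space $X$, with $\|T(t)\|\le Me^{-\nu t}$ and $\nu>0$. Let $N_1,\dots,N_n\in\mathcal L(X)$, $B\in\mathcal L(\mathbb C^n,X)$ and $C\in\mathcal L(X,\mathbb C^m)$. Real systems are complexified. For $u\in L^2(0,\infty;\mathbb R^n)$, consider the mild solution of
$$x'=Ax+N_u(t)x+Bu,\qquad x(0)=0,\qquad y=Cx,\qquad N_u(t)=\sum_k u_k(t)N_k. \tag{1}$$
We write $\|\cdot\|_p$ for the norm of $L^p(0,\infty)$ and $\|\cdot\|_{\rm TC}$ for the trace norm. Put
$$U(t)=\int_0^t|u|^2,\qquad U=\|u\|_2^2,\qquad \rho(t)=e^{-U(t)/2}.$$

The Gramians are $P=\sum_{j\ge0}P_j$ and $Q=\sum_{j\ge0}Q_j$, where
$$P_0=\int_0^\infty T(t)BB^*T(t)^*dt,\qquad P_{j+1}=\sum_k\int_0^\infty T(t)N_kP_jN_k^*T(t)^*dt,$$
and $Q_j$ is defined in the same way from $(A^*,N_k^*,C^*)$. **We assume that both series converge in trace norm.** This follows from the hypothesis of [BH],
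$$M^2\sum_k\|N_k\|^2<2\nu, \tag{2}$$
because the traces then decay geometrically.

The Hankel singular values $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $Q^{1/2}P^{1/2}$, padded with zeros. They are also those of the Fock-space Hankel operator $H$ of [BH]. An order $r$ is *admissible* if $r=0$ or $\sigma_r>\sigma_{r+1}$. For such $r$, let $y_r$ be the output of the balanced truncation, constructed in §2. Put
$$\tau_r=\sum_{i>r}\sigma_i,$$
and let $\tau_r'\le\tau_r$ be the same sum with repeated values counted once.

With $R(s)=(s-A)^{-1}$, the transfer functions are
$$G_k(s_0,\dots,s_k)=\big(CR(s_0)N_{i_1}R(s_1)\cdots N_{i_k}R(s_k)B\big)_{i_1,\dots,i_k}.$$
We write $\|G_k\|_{j,s}$ for the Hardy $\mathscr H^2$ norm in the remaining variables when $s_j=s$ is fixed. We use the Euclidean norm on all entries and normalise the Laplace transform to be isometric. The mixed Hardy norms of [BH] are $\sup_{\operatorname{Re}s>0}\|\cdot\|_{j,s}$.

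### 1.2 Previous results

For linear systems, $\|y-y_r\|_2\le2\tau_r'\|u\|_2$. This is due to Enns [E] and Glover [G], and in infinite dimensions to [GCP] and [GO].

For two bilinear systems satisfying (2), Becker and Hartmann [BH, Theorems 1 and 2] proved
$$\sum_{k\ge0}\sup_s\|G_k-\tilde G_k\|_{\lfloor k/2\rfloor,s}\le4\|H-\tilde H\|_{\rm TC}, \tag{3}$$
$$\|y-\tilde y\|_\infty\le4\sqrt n\,\|H-\tilde H\|_{\rm TC}\max_k\|u_k\|_\infty. \tag{4}$$
Estimate (4) requires a smallness condition which implies $U<1$. Becker and Richter [BR] obtained an $L^2$ bound for small inputs, again in terms of $\|H-\tilde H\|_{\rm TC}$. This trace norm is at least $\tau_r$ for every model of order $r$, since $\tilde H$ then has rank at most $r$.

In finite dimensions, Redmann [R3] bounded $\|y-\tilde y\|_\infty$ by $e^{U/2}\|u\|_2$ times the $\mathscr H^2$ distance of the two systems. He treats quadratic-bilinear systems in [R4]. Neither the trace norm nor the $\mathscr H^2$ distance is bounded by a universal multiple of $\tau_r$ (§7).

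Twice-the-tail bounds are known in finite dimensions for a different reduced model. *Type II* truncation replaces $P$ by a solution of
$$A^*P^{-1}+P^{-1}A+\sum_kN_k^*P^{-1}N_k\le-P^{-1}BB^*P^{-1}. \tag{5}$$
Its $L^2$ error is at most twice the type II tail times $e^{U/2}\|u\|_2$ [R2]; see [R1] for a version with bounded inputs.

Redmann [R1] points out that no such bound is known for the standard Gramians. For stochastic systems with the same Gramians it is false [BDR]. To my knowledge the deterministic question has remained open, even in finite dimensions.

### 1.3 New results

Throughout, $r$ is admissible.

**Theorem 1 (optimal $L^2$ bound).**

(a) For every $u\in L^2$,
$$\|y-y_r\|_2\le2\tau_r'\sqrt{e^U-1}.$$

(b) For every $u\in L^2(0,\infty;\mathbb R^n)$ and $\varepsilon>0$, there are $r$ and a real system of dimension $r+1$ satisfying (2), with $\sigma_r>\sigma_{r+1}=1$, such that
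$$\|y-y_r\|_2\ge2\sqrt{e^U-1}-\varepsilon.$$

In particular, balanced truncations of infinite-dimensional bilinear systems converge, uniformly on bounded sets of inputs. The next two theorems are a priori counterparts of (4) and (3).

**Theorem 2 ($L^p$ bounds).** For $2\le p\le\infty$ and $u\in L^2\cap L^p$,
$$\|y-y_r\|_p\le2(4r+1)^{1-2/p}\,\tau_r\,\sqrt{1+U}\,e^{U/2}\,\|u\|_p.$$

For $p<2$, no bound of the form $c(r,U)\tau_r\|u\|_p$ holds. For $p=\infty$, the constant $8r+2$ cannot be replaced by anything below $4r+2$. Both facts are proved in §7.

**Theorem 3 (transfer functions).** Let $G_k^r$ be the transfer functions of the truncation. There is an explicit decomposition $G_k-G_k^r=\sum_{j=0}^kD_{k,j}$ with
$$\sup_{\operatorname{Re}s>0}\Big(\sum_{k\ge0}\sum_{j=0}^k\|D_{k,j}\|_{j,s}^2\Big)^{1/2}\le2\tau_r.$$

Some change in the form of (3) is unavoidable. Its constant 4 is optimal, and its left side is not bounded by any universal multiple of $\tau_r$ (§7).

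**Theorem 4 (two arbitrary systems).** For any two systems with the same input and output spaces whose Gramian series converge in trace norm, all $1\le p\le\infty$ and all $u\in L^2\cap L^p$,
$$\|y-\tilde y\|_p\le2e^{U/2}\,\|H-\tilde H\|_{\rm TC}\,\|u\|_p.$$

This improves (4) whenever (4) applies, because $2\sqrt e<4$ and $\|u\|_\infty\le\sqrt n\max_k\|u_k\|_\infty$.

Theorems 1–3 rest on three observations.

- After weighting by $\rho$, the standard Gramians satisfy the Lyapunov inequalities of a linear time-varying system.
- A suitable Yosida regularisation preserves the bilinear Lyapunov inequalities with the same $P$ and $Q$.
- The bilinear truncation error factors through the truncation error of a single time-invariant linear system.

## 2. The reduced model

Put $Z=BB^*+\sum_kN_kPN_k^*$ and $Y=C^*C+\sum_kN_k^*QN_k$. Then $P=\int_0^\infty TZT^*$ and $Q=\int_0^\infty T^*YT$. As for linear systems, it follows that $PD(A^*)\subset D(A)$, $QD(A)\subset D(A^*)$, and
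$$AP+PA^*+Z=0\ \text{ on }D(A^*),\qquad A^*Q+QA+Y=0\ \text{ on }D(A). \tag{6}$$
Writing $|x|_Q=|Q^{1/2}x|$ and $|x|_P=|P^{1/2}x|$, we have in particular
$$\begin{aligned}
2\operatorname{Re}\langle Qx,Ax\rangle+\sum_k|N_kx|_Q^2+|Cx|^2&\le0 &&(x\in D(A)),\\
2\operatorname{Re}\langle Px,A^*x\rangle+\sum_k|N_k^*x|_P^2+|B^*x|^2&\le0&&(x\in D(A^*)).
\end{aligned} \tag{L}$$

Take a singular value decomposition $Q^{1/2}P^{1/2}e_i=\sigma_if_i$. For $\sigma_i>0$ set
$$\phi_i=\sigma_i^{-1/2}P^{1/2}e_i,\qquad \psi_i=\sigma_i^{-1/2}Q^{1/2}f_i.$$
Define $E\xi=\sum_{i\le r}\xi_i\phi_i$, $Fx=(\langle x,\psi_i\rangle)_{i\le r}$ and $\Sigma_r=\operatorname{diag}(\sigma_1,\dots,\sigma_r)$. Directly from the definitions,
$$FE=I,\quad QE=F^*\Sigma_r,\quad PF^*=E\Sigma_r,\quad E\Sigma_rE^*\le P,\quad F^*\Sigma_rF\le Q. \tag{7}$$

For $\lambda>0$ let $J=\lambda(\lambda-A)^{-1}$ and $A_\lambda=AJ=\lambda(J-I)$. Recall that $\|J\|\le M$ and $\|e^{tA_\lambda}\|\le M$. As $\lambda\to\infty$, $J\to I$ and $e^{tA_\lambda}\to T(t)$ strongly.

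**Lemma 5.** $\phi_i\in D(A)$ and $\psi_i\in D(A^*)$.

*Proof.* The compact operator $S=PQ$ preserves $D(A)$, and (6) gives $AS-SA=PY-ZQ$ there. Hence $[A_\lambda,S]=J(PY-ZQ)J$ is bounded uniformly in $\lambda$. Let $\mathcal E$ be the Riesz projection of $S$ at $\sigma_i^2$. Then
$$[A_\lambda,\mathcal E]=\frac1{2\pi i}\oint(z-S)^{-1}[A_\lambda,S](z-S)^{-1}dz$$
is also uniformly bounded.

For $x\in D(A)$, the vectors $AJ\mathcal Ex=\mathcal EJAx+[A_\lambda,\mathcal E]x$ are therefore bounded, while $J\mathcal Ex\to\mathcal Ex$. The graph of $A$ is weakly closed, so $\mathcal Ex\in D(A)$.

The subspace $\mathcal ED(A)$ is dense in the finite-dimensional range of $\mathcal E$, so it equals that range. Finally, $S\phi_i=\sigma_i^2\phi_i$ and $\psi_i=Q\phi_i/\sigma_i$. ∎

The **balanced truncation** is the system
$$(A_r,N_{k,r},B_r,C_r)=(FAE,\ FN_kE,\ FB,\ CE).$$
In finite dimensions this is the usual definition. Substitute $x=E\xi$ and $x=F^*\xi$ in the two lines of (L) and use (7). This shows that the truncation satisfies (L) with $P=Q=\Sigma_r$. Consequently
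$$\int_0^\infty e^{tA_r}\Big(B_rB_r^*+\sum_kN_{k,r}\Sigma_rN_{k,r}^*\Big)e^{tA_r^*}dt\le\Sigma_r.$$
Iterating, the terms $P_j^r$ of its reachability series satisfy
$$\sum_jP^r_j\le\Sigma_r. \tag{8}$$
The same holds for its observability series.

## 3. Proof of Theorem 1(a)

We prove a weighted estimate in which the additive input may differ from $u$.

**Proposition 6.** Allow $B$ and $C$ to be bounded operators from and to arbitrary separable Hilbert spaces, still with trace-norm convergent Gramian series. Replace $Bu$ by $Bv$ in (1) and in its truncation. Then for all $u,v\in L^2$,
$$\|\rho(y-y_r)\|_2\le2\tau_r'\|\rho v\|_2. \tag{9}$$

Theorem 1(a) follows by taking $v=u$, since $\rho\ge e^{-U/2}$ and $\|\rho u\|_2^2=1-e^{-U}$.

*Proof.* **Step 1: removing one singular value in finite dimensions.** Suppose that a finite-dimensional system satisfies (L) with $P=Q=\Sigma=\operatorname{diag}(\Sigma_1,\sigma I)>0$. Put
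$$\mathcal A(t)=A+N_u(t)-\tfrac12|u(t)|^2I.$$
Completing the square, as in [R3, §2], gives
$$\begin{aligned}
\mathcal A^*\Sigma+\Sigma\mathcal A+C^*C&\le-\sum_k(N_k-u_k)^*\Sigma(N_k-u_k)\le0,\\
\mathcal A\Sigma+\Sigma\mathcal A^*+BB^*&\le-\sum_k(N_k-u_k)\Sigma(N_k-u_k)^*\le0.
\end{aligned}$$
Multiplying the second inequality on both sides by $\Sigma^{-1}$ yields
$$\Sigma^{-1}\mathcal A+\mathcal A^*\Sigma^{-1}+\Sigma^{-1}BB^*\Sigma^{-1}\le0. \tag{10}$$

We can now use the storage-function argument for linear time-varying systems (see [SR]). Let $\hat x,\hat y$ be the state and output after deleting the second block. Put $\xi=\rho x=(\xi_1,\xi_2)$ and $\eta=\rho\hat x$, so that
$$\xi'=\mathcal A\xi+B\rho v,\qquad\eta'=\mathcal A_{11}\eta+B_1\rho v.$$
With $\xi_\pm=\xi\pm(\eta,0)$ and $h=\mathcal A_{21}\eta+B_2\rho v$,
$$\xi_-'=\mathcal A\xi_-+(0,h),\qquad\xi_+'=\mathcal A\xi_++2B\rho v-(0,h).$$
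Hence, almost everywhere,
$$\frac d{dt}\langle\Sigma\xi_-,\xi_-\rangle\le-|C\xi_-|^2+2\sigma\operatorname{Re}\langle\xi_2,h\rangle,$$
$$\begin{aligned}\frac d{dt}\langle\Sigma^{-1}\xi_+,\xi_+\rangle&\le-|B^*\Sigma^{-1}\xi_+|^2+4\operatorname{Re}\langle B^*\Sigma^{-1}\xi_+,\rho v\rangle-\frac2\sigma\operatorname{Re}\langle\xi_2,h\rangle\\&\le4|\rho v|^2-\frac2\sigma\operatorname{Re}\langle\xi_2,h\rangle.\end{aligned}$$
Add $\sigma^2$ times the second inequality to the first and integrate from $0$. The terms containing $h$ cancel. Since $C\xi_-=\rho(y-\hat y)$, we obtain
$$\|\rho(y-\hat y)\|_2\le2\sigma\|\rho v\|_2. \tag{11}$$

**Step 2: regularisation.** Return to $X$ and consider the system
$$(A_\lambda,N_k^\lambda,B_\lambda,C_\lambda)=(AJ,\ JN_kJ,\ JB,\ CJ).$$
We claim that it satisfies (L) with the original $P$ and $Q$.

For $x\in X$ put $z=Jx$, so that $x=z-Az/\lambda$. Since $\operatorname{Re}\langle Qz,Az\rangle\le0$, expanding $|x|_Q^2$ gives $|Jx|_Q\le|x|_Q$. Therefore
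$$\begin{aligned}
2\operatorname{Re}\langle Qx,A_\lambda x\rangle&=2\operatorname{Re}\langle Qz,Az\rangle-\tfrac2\lambda|Az|_Q^2\\
&\le-\sum_k|N_kz|_Q^2-|Cz|^2\\
&\le-\sum_k|N_k^\lambda x|_Q^2-|C_\lambda x|^2.
\end{aligned}$$
The second line of (L) follows in the same way with adjoints. From $A_\lambda=\lambda(J-I)$ we also get
$$|A_\lambda x|_Q\le2\lambda|x|_Q,\qquad\sum_k|N_k^\lambda x|_Q^2+|C_\lambda x|^2\le4\lambda|x|_Q^2. \tag{12}$$
The analogous bounds hold for $A_\lambda^*$, $(N_k^\lambda)^*$ and $B_\lambda^*$ in the seminorm $|\cdot|_P$.

Let $y_j^\lambda$ be the output of the order-$j$ truncation of this system, formed with the original $\phi_i,\psi_i$. By (7), that truncation satisfies (L) with $\Sigma_j$. Applying (11) between consecutive admissible orders gives, for admissible $j\ge r$,
$$\|\rho(y_j^\lambda-y_r^\lambda)\|_2\le2\tau_r'\|\rho v\|_2. \tag{13}$$

**Step 3: the limit in $j$.** Let $x$ and $y^\lambda$ be the state and output of the regularised system. By the dual of (12), $\ker P$ is invariant under $A_\lambda^*$ and $(N^\lambda_k)^*$ and is annihilated by $B_\lambda^*$. Thus $x(t)\in(\ker P)^\perp=\overline{\operatorname{ran}}\,P^{1/2}$. It follows that $Q^{1/2}x(t)$ lies in the closed span of the $f_i$ with $\sigma_i>0$.

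Write $E_j,F_j$ for the maps of order $j$ and put $\Pi_j=E_jF_j$. Then
$$Q^{1/2}\Pi_jz=\sum_{i\le j}\langle Q^{1/2}z,f_i\rangle f_i.$$
So $\Pi_j$ is a contraction for $|\cdot|_Q$. Moreover, $|x(t)-\Pi_jx(t)|_Q$ decreases to $0$ as $j$ increases to the (finite or infinite) rank of $Q^{1/2}P^{1/2}$. By Dini's theorem this convergence is locally uniform in $t$.

The state $x_j$ of the truncated regularised system satisfies
$$\Pi_jx(t)-E_jx_j(t)=\int_0^t\Pi_j\Big(A_\lambda+\sum_ku_kN_k^\lambda\Big)(x-E_jx_j)\,ds.$$
By (12) and Gronwall's inequality, $|x-E_jx_j|_Q\to0$ locally uniformly. By (12) again, $y_j^\lambda\to y^\lambda$ pointwise. Fatou's lemma and (13) give (9) for the regularised system.

**Step 4: the limit in $\lambda$.** By Lemma 5, $FA_\lambda E=FJAE\to A_r$. The other reduced matrices converge too, so $y_r^\lambda(t)\to y_r(t)$.

The Picard series for $y^\lambda(t)$ converges term by term to that for $y(t)$. Its $j$-th term is bounded by $c(c\int_0^t|u|)^j/j!$ with $c$ independent of $\lambda$. Hence $y^\lambda(t)\to y(t)$, and Fatou's lemma gives (9). ∎

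We record one more consequence of (10), applied to the truncation of (1). With $\eta=\rho x_r$ we have $\frac d{dt}\langle\Sigma_r^{-1}\eta,\eta\rangle\le|\rho u|^2=-(\rho^2)'$. Therefore
$$1+\langle\Sigma_r^{-1}x_r(t),x_r(t)\rangle\le\rho(t)^{-2}. \tag{14}$$

## 4. Proof of Theorem 1(b)

Call a pair of real matrices $(a,b)$ *lossless* if $a$ is Hurwitz and $a+a^T+bb^T=0$. If $\xi'=a\xi+bf$ with $\xi(0)=0$ and $f\in L^2$, then
$$\tfrac d{dt}|\xi|^2=|f|^2-|f-b^T\xi|^2.$$
So the *residual* $f-b^T\xi$ has the same $L^2$ norm as $f$.

Direct sums of lossless pairs are lossless. Feeding the residual of $(a,b)$ into a lossless pair $(a',b')$ gives the lossless pair
$$\left(\begin{pmatrix}a&0\\-b'b^T&a'\end{pmatrix},\begin{pmatrix}b\\b'\end{pmatrix}\right),$$
whose residual is that of the second stage. We call this *appending* $(a',b')$.

**Step 1: a signal with energy close to $e^U-1$.** The cascade of $L$ copies of $(-\frac12,1)$ has state transfer functions $(s-\frac12)^l/(s+\frac12)^{l+1}$, $0\le l<L$. These are the Laplace transforms of the first $L$ elements of the Laguerre basis of $L^2(0,\infty)$. By Parseval's identity its state satisfies $|\xi(t)|^2\uparrow\int_0^t|f|^2$ as $L\to\infty$.

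Fix $\ell$ and put $x^0=1$. For $1\le j\le\ell$, feed each component of $w^j=u\otimes x^{j-1}$ into such a cascade of length $L_j$, and call the joint state $x^j$. By induction, $|x^j(t)|^2\le U(t)^j/j!$. Put
$$\delta_j=\int_0^\infty|u(t)|^2\Big(\frac{U(t)^j}{j!}-|x^j(t)|^2\Big)dt\ge0.$$
Then $\delta_0=0$, $\lim_{L_j\to\infty}\delta_j\le U\delta_{j-1}$, and $\|w^j\|_2^2=U^j/j!-\delta_{j-1}$.

Choose $\ell$ large, and then $L_1,L_2,\dots$ successively large. The signal $w=(w^1,\dots,w^\ell)$ then has $\|w\|_2^2$ as close to $e^U-1$ as we wish. The vector $(x^1,\dots,x^\ell)$ is the state of a lossless pair driven by $w$. Let $f$ be its residual, so that $\|f\|_2=\|w\|_2$.

**Step 2: moving the energy into one channel.** Approximate $f$ in $L^2$ by a finite Laguerre sum $f_0$, with transform $\hat f_0(s)=c(s)/(s+\frac12)^L$. After a small perturbation, the real polynomial vector $c$ has no zero on the imaginary axis. Choose a real Hurwitz polynomial $q$ with $|q(i\omega)|=|c(i\omega)|$.

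The row $\Theta(s)=c(-s)^T/q(s)$ is proper and stable. On the imaginary axis, $|\Theta|=1$ and $|\Theta\hat f_0|=|\hat f_0|$. By the standard description of co-inner functions [ZDG, Ch. 13], a minimal realisation of such a row with reachability Gramian $I$ has the form
$$\Theta(s)=e^T\big(I-b'^T(s-a')^{-1}b'\big),$$
with $(a',b')$ lossless and $e$ a unit vector.

Append $(a',b')$, and let $g$ be the new residual. Since $\Theta$ acts as a contraction on $L^2$, $\|e^Tg\|_2$ is as close to $\|w\|_2$ as we wish. Let $x\in\mathbb R^r$ collect all states introduced so far.

**Step 3: the state to be discarded.** Append the one-dimensional lossless pair $(-\beta^2/2,\beta e^T)$, with state $z$. The transfer function from $e^Tg$ to $\beta z$ is $\beta^2/(s+\beta^2/2)$. Hence
$$\|\beta z\|_2\to2\|e^Tg\|_2\qquad(\beta\to\infty). \tag{15}$$

**Step 4: the bilinear system.** Let $(A,b)$ be the whole lossless pair, with state $(x,z)$. By construction,
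$$w=V_0u+\sum_ku_kV_k\binom xz,\qquad V_0V_0^T+\sum_kV_kV_k^T=I,$$
where $V_0$ embeds $u$ as $w^1$, and $V_k$ copies each $x^{j-1}$, $j\ge2$, into the $k$-th slot of $w^j$. So $(x,z)$ solves (1) with $B=bV_0$ and $N_k=bV_k$. Let $\Pi$ be the orthogonal projection onto the $x$-coordinates, and take $C=\binom{b^T}{\Pi}$.

The matrix $A$ is block lower triangular with Hurwitz diagonal blocks, and each $N_k$ is strictly block lower triangular. Choose coordinates in which the diagonal blocks are strictly dissipative, and scale the $j$-th block by $\delta^j$. For small $\delta$, condition (2) holds. Singular values and outputs do not depend on coordinates, so we compute in the original ones.

Since $BB^T+\sum_kN_kN_k^T=bb^T$, we have $P=I$. Also $Q=I+Q'$, where
$$A^TQ'+Q'A+\sum_kN_k^TQ'N_k+\Big(\Pi+\sum_kN_k^TN_k\Big)=0.$$
The state $z$ does not influence $x$, and the last term involves only $x$ and is positive definite there. Hence $Q'=\operatorname{diag}(Q'',0)$ with $Q''>0$.

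Thus $\sigma_r>\sigma_{r+1}=1$, and balanced truncation deletes exactly $z$. The error is $y-y_r=(\beta ze,0)$, and (15) finishes the proof. ∎

## 5. Proofs of Theorems 2 and 3

### 5.1 Two lemmas

Let $\Phi_u(t,s)$ be the propagator of $x'=Ax+N_ux$. The first lemma is a Hilbert-space form of Redmann's comparison estimate [R3].

**Lemma 7.** For each $x\in X$ there are functions $g_x,g_x^*\ge0$, independent of $u$, with $\|g_x\|_2=|x|_Q$ and $\|g^*_x\|_2=|x|_P$, such that
$$|C\Phi_u(t,s)x|\le\frac{\rho(s)}{\rho(t)}g_x(t-s),\qquad|B^*\Phi_u(t,s)^*x|\le\frac{\rho(s)}{\rho(t)}g^*_x(t-s).$$

*Proof.* We have
$$\Phi_u(t,s)x=\sum_{j\ge0}\sum_{i_1,\dots,i_j}\int_{s<s_j<\dots<s_1<t}u_{i_1}(s_1)\cdots u_{i_j}(s_j)\,T(t-s_1)N_{i_1}\cdots N_{i_j}T(s_j-s)x.$$
The squares of the scalar coefficients, integrated and summed, give $\sum_j(U(t)-U(s))^j/j!=\rho(s)^2/\rho(t)^2$. Cauchy–Schwarz gives the first bound with
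$$g_x(\theta)^2=\sum_j\sum_{i_1,\dots,i_j}\int_{0<s_j<\dots<s_1<\theta}|CT(\theta-s_1)N_{i_1}\cdots N_{i_j}T(s_j)x|^2.$$
The integral of $g_x^2$ is $\sum_j\langle Q_jx,x\rangle$. The second bound follows by taking adjoints. ∎

The second lemma is a variant of the inequality between the $L^1$ norm of a kernel and the trace norm of its Hankel operator [GCP, Theorem 2.1].

**Lemma 8.** Let $\alpha(t):\mathcal U\to X$ and $\beta(t):X\to\mathcal Y$ be square integrable in Hilbert–Schmidt norm. Define $\mathcal Rf=\int_0^\infty\alpha f$ and $(\mathcal Wx)(t)=\beta(t)x$. Then
$$\int_0^\infty\|\beta(t)\alpha(t)\|_{\rm TC}\,dt\le\|\mathcal W\mathcal R\|_{\rm TC}.$$

*Proof.* Let $V(t):\mathcal Y\to\mathcal U$ be a simple function with contractive values, and let $M_V$ be multiplication by $V$. Since $\mathcal R$ and $\mathcal W$ are Hilbert–Schmidt,
$$\Big|\int\operatorname{tr}(V\beta\alpha)\,dt\Big|=|\operatorname{tr}(\mathcal RM_V\mathcal W)|=|\operatorname{tr}(M_V\mathcal W\mathcal R)|\le\|\mathcal W\mathcal R\|_{\rm TC}.$$
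The supremum of the left side over $V$ is $\int\|\beta\alpha\|_{\rm TC}$. This follows by approximating $\beta\alpha$ by simple functions in $L^1(0,\infty;{\rm TC})$. ∎

### 5.2 An auxiliary linear system

Define
$$\mathcal B=(B,N_1P^{1/2},\dots,N_nP^{1/2}),\qquad\mathcal Cx=(Cx,Q^{1/2}N_1x,\dots,Q^{1/2}N_nx).$$
These operators are Hilbert–Schmidt, with $\mathcal B\mathcal B^*=Z$ and $\mathcal C^*\mathcal C=Y$. So the *linear* system $(A,\mathcal B,\mathcal C)$ has the same $P$, $Q$, $\sigma_i$, $E$ and $F$ as the bilinear one. The impulse response of its truncation error is
$$K(t)=\mathcal CD(t)\mathcal B,\qquad D(t)=T(t)-Ee^{tA_r}F.$$

**Lemma 9.** With $\hat K$ the Laplace transform of $K$:

1. $\|\rho\,(K*w)\|_2\le2\tau_r\|\rho w\|_2$ for all $w\in L^2$.
2. $\|\hat K(s)\|_{\rm TC}\le2\tau_r$ for $\operatorname{Re}s>0$.
3. $\int_0^\infty\|K(t)\|_{\rm TC}\,dt\le2(4r+1)\tau_r$.

*Proof.* Part 1 is Proposition 6 for $(A,\mathcal B,\mathcal C)$, with zero bilinear terms.

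For part 2, follow the proof of that proposition with $u=0$. Let $j<j'$ be consecutive admissible orders. By (11), the transfer functions of the corresponding regularised truncations differ by an operator of norm at most $2\sigma_{j'}$.

This difference has rank at most $j'-j$. Indeed, if a $j'\times j'$ matrix $S$ and its leading $j\times j$ block $S_{11}$ are invertible, then $S^{-1}-\operatorname{diag}(S_{11}^{-1},0)$ vanishes on $S(\mathbb C^j\oplus0)$. So the difference has trace norm at most $2(j'-j)\sigma_{j'}$, and these bounds sum to $2\tau_r$.

As $j$ increases, the transfer functions converge in norm to that of the regularised system, by the conclusion of Step 3. As $\lambda\to\infty$, the regularised transfer functions converge strongly to the original ones. The trace norm is lower semicontinuous under both limits.

For part 3, let $\Gamma$ and $\Gamma_r$ be the Hankel operators of the linear system and its truncation. Both systems have trace-class Gramians. Apply Lemma 8 on $X\oplus\mathbb C^r$ with
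$$\alpha(t)=\binom{T(t)\mathcal B}{e^{tA_r}F\mathcal B},\qquad\beta(t)=\big(\mathcal CT(t),\,-\mathcal CEe^{tA_r}\big).$$
Since $\beta(t)\alpha(t)=K(2t)$, we get $\int\|K\|_{\rm TC}\le2\|\Gamma-\Gamma_r\|_{\rm TC}$.

We now count singular values, as in the linear theory [GCP]. By part 1 with $u=0$, the first $2r$ singular values of $\Gamma-\Gamma_r$ are each at most $2\tau_r$. Since $\Gamma_r$ has rank at most $r$, the $(r+i)$-th is at most $\sigma_i$. Hence $\|\Gamma-\Gamma_r\|_{\rm TC}\le4r\tau_r+\tau_r$. ∎

### 5.3 Proof of Theorem 2

**Factorisation.** Write $Ex_r=P^{1/2}\xi$ with $\xi=\sum_{i\le r}\sigma_i^{-1/2}(x_r)_ie_i$, and put $w_*=(u,u_1\xi,\dots,u_n\xi)$. Then $\mathcal Bw_*=Bu+N_uEx_r$, and (14) gives
$$|\rho w_*|\le|u|. \tag{16}$$
Subtracting the variation-of-constants formulas for $x$ and $Ex_r$ gives
$$x-Ex_r=T*\big(N_u(x-Ex_r)\big)+D*\mathcal Bw_*.$$
Solving this equation with the propagator, we find $y-y_r=\Lambda w_*$, where the linear operator $\Lambda$ is
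$$(\Lambda w)(t)=Cd(t)+\int_0^tC\Phi_u(t,s)N_u(s)d(s)\,ds,\qquad d=D*\mathcal Bw.$$
Put $\kappa=\sqrt{1+U}\,e^{U/2}$. We estimate $\Lambda$ at $p=2$ and $p=\infty$.

**The case $p=2$.** Minkowski's inequality, Lemma 7, Cauchy–Schwarz and Lemma 9(1) give
$$\begin{aligned}\|\Lambda w\|_2&\le e^{U/2}\Big(\|\rho Cd\|_2+\sum_k\int_0^\infty\rho\,|u_k|\,|N_kd|_Q\,ds\Big)\\&\le\kappa\|\rho\,\mathcal Cd\|_2\le2\kappa\tau_r\|\rho w\|_2.\end{aligned}$$

**The case $p=\infty$.** Let $\|\rho w\|_\infty\le1$ and fix $t$. By Fubini's theorem, $\Lambda w(t)=\int_0^tI(\theta)\,d\theta$, where
$$I(\theta)=CD(\theta)\mathcal Bw(t-\theta)+\int_\theta^tC\Phi_u(t,s)N_u(s)D(\theta)\mathcal Bw(s-\theta)\,ds.$$
For fixed $\theta$, choose an orthonormal basis $(q_j)$ of eigenvectors of $K(\theta)^*K(\theta)$. Then $\sum_j|K(\theta)q_j|=\|K(\theta)\|_{\rm TC}$.

Expand $w$ in this basis, and note that $|\langle w(s-\theta),q_j\rangle|\le1/\rho(s)$. With $d_j=D(\theta)\mathcal Bq_j$, Lemma 7 bounds the $j$-th contribution to $I(\theta)$ by
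$$\frac1{\rho(t)}\Big(|Cd_j|+\sum_k\int_\theta^t|u_k(s)|\,g_{N_kd_j}(t-s)\,ds\Big)\le\kappa|\mathcal Cd_j|=\kappa|K(\theta)q_j|.$$
Dominated convergence justifies summing over $j$. Thus $|I(\theta)|\le\kappa\|K(\theta)\|_{\rm TC}$, and Lemma 9(3) gives
$$\|\Lambda w\|_\infty\le2\kappa(4r+1)\tau_r\|\rho w\|_\infty.$$

Apply the Riesz–Thorin theorem for Hilbert-space-valued functions to $f\mapsto\Lambda(f/\rho)$. Together with (16), this proves Theorem 2. ∎

### 5.4 Proof of Theorem 3

The function $G_k^r$ is obtained from $G_k$ by replacing each $R(s)$ with $R_r(s)=E(s-A_r)^{-1}F$. Since $R-R_r=\hat D$, telescoping gives $G_k-G_k^r=\sum_jD_{k,j}$ with
$$D_{k,j}=\big(CR(s_0)N_{i_1}\cdots R(s_{j-1})N_{i_j}\,\hat D(s_j)\,N_{i_{j+1}}R_r(s_{j+1})\cdots N_{i_k}R_r(s_k)B\big)_{i_1,\dots,i_k}.$$
Set $Y_0=C^*C$ and $Z_0=BB^*$. For $j\ge1$ set
$$Y_j=\sum_iN_i^*Q_{j-1}N_i,\qquad Z_j=\sum_iN_iEP^r_{j-1}E^*N_i^*.$$
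Plancherel's theorem in the variables other than $s_j$ gives
$$\|D_{k,j}\|_{j,s}^2=\operatorname{tr}\big(\hat D(s)^*Y_j\hat D(s)Z_{k-j}\big).$$
We have $\sum_jY_j=Y$, and $\sum_jZ_j\le Z$ by (7) and (8). By Lemma 9(2),
$$\sum_{k,j}\|D_{k,j}\|_{j,s}^2\le\operatorname{tr}\big(\hat D(s)^*Y\hat D(s)Z\big)=\|\hat K(s)\|_{\rm HS}^2\le4\tau_r^2.\qquad∎$$

## 6. Proof of Theorem 4

We combine Lemma 7 with a splitting at the midpoint, as in the proof of the stochastic bound [BH, Theorem 3].

Form the composite error system on $X\oplus\tilde X$ [BH, Appendix B]. Its output is $y-\tilde y$, and its Gramians satisfy $\|Q^{1/2}P^{1/2}\|_{\rm TC}=\|H-\tilde H\|_{\rm TC}$. Lemma 7 uses only the convergence of the Gramian series, so it applies to this system. Define
$$\gamma(\theta)=\sup_{v\in L^2}\rho_v(\theta)\,\|C\Phi_v(\theta,0)B\|,$$
where $\rho_v$ is the weight belonging to the input $v$. By continuity in $v$, it suffices to take the supremum over a dense sequence $v_1,v_2,\dots$.

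Let $\gamma_L$ be the maximum over $v_1,\dots,v_L$. For each $t$, let $v$ be the first of these inputs attaining $\gamma_L(2t)$, and put
$$\alpha(t)=\rho_v(t)\Phi_v(t,0)B,\qquad\beta(t)=\frac{\rho_v(2t)}{\rho_v(t)}C\Phi_v(2t,t).$$
These functions are measurable, and $\|\beta(t)\alpha(t)\|=\gamma_L(2t)$.

The majorants in Lemma 7 do not depend on the input, so $|\beta(t)x|\le g_x(t)$ and $|\alpha(t)^*x|\le g_x^*(t)$. In the notation of Lemma 8, $\mathcal W^*\mathcal W\le Q$ and $\mathcal R\mathcal R^*\le P$. Hence $\mathcal W\mathcal R=V_1Q^{1/2}P^{1/2}V_2$ with contractions $V_1,V_2$. Lemma 8 and monotone convergence give
$$\int_0^\infty\gamma\le2\|H-\tilde H\|_{\rm TC}.$$
By time invariance, $\|C\Phi_u(t,s)B\|\le e^{U/2}\gamma(t-s)$. Thus $|y-\tilde y|\le e^{U/2}\,\gamma*|u|$, and Young's inequality completes the proof. ∎

## 7. Comparisons and limits

We first use the example of [BDR] and its dual:
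$$x_1'=-\alpha x_1+u,\qquad x_2'=-\beta x_2+ux_1,\qquad y=x_2,\qquad\{\alpha,\beta\}=\{1,L^2\},\quad L>1.$$
Condition (2) holds, and
$$P=\operatorname{diag}\Big(\frac1{2\alpha},\frac1{4\alpha\beta}\Big),\quad Q=\operatorname{diag}\Big(\frac1{4\alpha\beta},\frac1{2\beta}\Big),\quad\sigma_1=\frac1{\sqrt8L},\quad\sigma_2=\tau_1=\frac1{\sqrt8L^2}.$$
The truncation of order one has zero output and zero Hankel operator.

**The gain over earlier bounds can be arbitrarily large.** Here $\|H-H_1\|_{\rm TC}=(L+1)\tau_1$, and the $\mathscr H^2$ error is $(CPC^*)^{1/2}=\sqrt2L\tau_1$. For a fixed input, the bounds of [BH], [BR] and [R3] are of order $L^{-1}$. Those of Theorems 1 and 2 are of order $L^{-2}$.

When $\alpha=1$, the type II bound of [R2] is also at least of order $L^{-1}$. Indeed, let $S^{-1}>0$ solve (5). The $(1,1)$ entry of (5) gives $S_{11}^2-2S_{11}+S_{22}\le0$, so $\operatorname{tr}S\le3$ and $S^{-1}\ge I/3$. Since $Q\ge I/(4L^2)$, both type II singular values are at least $1/(\sqrt{12}L)$. We do not claim that the a priori bounds are smaller on every system.

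**The left side of (3) is not controlled by $\tau_r$.** For $\alpha=L^2$ we have $G_1=(s_0+1)^{-1}(s_1+L^2)^{-1}$. Hence $\sup_s\|G_1\|_{0,s}=1/(\sqrt2L)=2L\tau_1$.

**Theorem 2 fails for $p<2$.** Take $\alpha=L^2$ and $u=L\,1_{[0,L^{-2}]}$. Then $U=1$ and $\int ux_1=1/(eL^2)$, so $y(t)\ge e^{-t-1}L^{-2}$ for $t\ge L^{-2}$. Thus $\|y\|_p\ge c\tau_1$ with $c>0$ independent of $L$, while $\|u\|_p=L^{1-2/p}\to0$.

**The constant in (3) is optimal.** Compare the scalar system $A=-\frac12$, $N=q\in(0,1)$, $B=C=1$ with the zero system. Then $\|H\|_{\rm TC}=1/(1-q^2)$, and the left side of (3) is $\sum_k2q^k=2(1+q)\|H\|_{\rm TC}$. Let $q\to1$.

**For $p=\infty$ the constant is at least $4r+2$.** This already happens for linear systems. Choose $0<\lambda_0<\mu_1<\lambda_1<\dots<\mu_r<\lambda_r$, and let $(a,b)$ be the cascade of the lossless pairs $(-\lambda_j,\sqrt{2\lambda_j})$.

By interlacing, $f(s)=\prod(s+\mu_j)/\prod(s+\lambda_j)$ has positive residues, so $\operatorname{Re}f(i\omega)>0$. Spectral factorisation and controllability give a real vector $v$ with $|v^T(i\omega-a)^{-1}b|^2=2\operatorname{Re}f(i\omega)$. By losslessness the left side equals $2\operatorname{Re}\,v^T(i\omega-a)^{-1}v$. Hence $v^T(s-a)^{-1}v=f(s)$ and $|v|=1$.

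By Cramer's rule, the compression of $(a,b)$ to $v^\perp$ is a lossless pair with eigenvalues $-\mu_j$. Let $h(t)=b^Te^{ta}b$, and let $h_r$ be the same function for the compression. Then
$$1-\hat h(s)=\frac{\det(s+a^T)}{\det(s-a)}=\prod_j\frac{s-\lambda_j}{s+\lambda_j},\qquad1-\hat h_r(s)=\prod_j\frac{s-\mu_j}{s+\mu_j}.$$
So $h-h_r$ is a sum of $2r+1$ terms $c_\zeta\,\zeta e^{-\zeta t}$, where $\zeta$ runs through the $\lambda_j$ and $\mu_j$. Let all ratios of consecutive rates tend to infinity. Then $|c_\zeta|\to2$ and the terms concentrate on disjoint time intervals, so $\|h-h_r\|_1\to4r+2$.

It remains to make this compression a balanced truncation. Put $A=a-\varepsilon I$ and $\Sigma=I+\delta(I-vv^T)$. For $\delta>0$ small relative to $\varepsilon$, both $-A\Sigma-\Sigma A^T-bb^T$ and $-A^T\Sigma-\Sigma A-bb^T$ are positive definite. We can therefore add columns to $b$ and rows to $b^T$ to obtain $B$ and $C$ with $P=Q=\Sigma$.

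Now $\tau_r=1$, balanced truncation is compression to $v^\perp$, and one entry of the error impulse response is $e^{-\varepsilon t}(h-h_r)$. Its $L^1$ norm is approached by $\|y-y_r\|_\infty/\|u\|_\infty$ in that channel, with compactly supported inputs. By linearity these inputs can be scaled so that $U\to0$. Letting $\varepsilon\to0$ proves the claim.
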